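\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand\A{\mathbb A}
\newcommand\algA{\mathbf A}
\newcommand\algB{\mathbf B}
\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\Sg{Sg}
\DeclareMathOperator\cl{cl}

\title[From linear to symmetric Datalog]{From linear to symmetric Datalog with polynomially many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kazda proved that if a finite structure $\A$ is $n$-permutable and a linear
Datalog program decides $\CSP(\A)$, then so does a symmetric one. Starting from
a program with $k$ variables per rule, his proof needs more than
$2^{|A|^{2k}}$ variables. We show that $O(k^3|A|^4)$ variables suffice,
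whatever $n$ is, and that $k+O(|A|\log|A|)$ suffice if the linear program is
monadic. The second bound is optimal up to the logarithm: $|A|$ variables can
be necessary already for $k=2$ and $n=3$.
\end{abstract}
\maketitle

\section{Introduction}

Two fragments of Datalog are central to the study of Constraint Satisfaction
Problems (CSPs) of low complexity. Linear Datalog, studied in this context by
V.~Dalmau~\cite{dalmau}, amounts to directed reachability and can be evaluated
in \textsf{NL}. Symmetric Datalog, due to L.~Egri, B.~Larose and
P.~Tesson~\cite{elt}, amounts to undirected reachability and can be evaluated
in \textsf{L}~\cite{reingold}. In both cases the basic resource is the number
of variables per rule, which is the exponent in the size of the graph to be
searched.

A.~Kazda~\cite{kazda} showed that if $\CSP(\A)$ is decided by a linear program
and $\A$ has Hagemann--Mitschke polymorphisms, then $\CSP(\A)$ is decided by a
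symmetric program. He also pointed out that his program is very large. If the
linear program has $k$ variables per rule, his proof applies Ramsey's theorem
with $|A|^{2k}$ colors, and the number of variables exceeds the resulting
Ramsey number. It is thus at least doubly exponential in $k$, and it grows with
the number $n$ of Hagemann--Mitschke terms.

We prove that the cost of symmetry is polynomial and does not depend on $n$.
If the predicates derived by the linear program are at most $j$-ary, then
\[
 k+O\bigl(\min\{\,j^3|A|^4,\ j^2|A|^j\log|A|\,\}\bigr)
\]
variables suffice. We also prove that no bound in terms of $k$ and $n$ alone
exists: there are 3-permutable structures with $j=1$ and $k=2$ that need $|A|$
variables.

The number 3 is the least possible here. For 2-permutable structures, Egri's
proof~\cite{egri} of the theorem of Dalmau and Larose~\cite{dl} passes from
linear to symmetric Datalog with no dependence on $|A|$. Other related work
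determines which conservative CSPs lie in symmetric Datalog~\cite{dehlr} and
which CSPs lie in its arc monadic fragment~\cite{bs}. We know of no earlier
improvement of Kazda's bound.

The plan is as follows. Section~\ref{secGame} replaces symmetric programs by
strategies in a game on path instances. Section~\ref{secPerm} derives the two
consequences of $n$-permutability that we need. In Section~\ref{secRank} we win
the game over any $D$-element $n$-permutable algebra at cost $O(D\log D)$. Since
we must take $D=|A|^j$, this is still exponential in $j$. To get a polynomial
bound we keep track only of pairs of coordinates; the algebra behind this is in
Section~\ref{secBoxes} and the strategy in Section~\ref{secPoly}.
Section~\ref{secFinale} finishes the proof of the upper bound and
Section~\ref{secLower} proves the lower bound.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and use $[p,q]$ for intervals of integers.
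Logarithms are binary, and all constants hidden in $O(\cdot)$ are absolute.
Binary relations are composed from left to right, and $E(C)$ is the set of
$E$-successors of elements of $C$.

\subsection{Algebras and relational structures}
Relational structures are finite and have finitely many relations. We write
$\Sg(X)$ for the subuniverse generated by $X$ and count the empty set as a
subuniverse. In an idempotent algebra, singletons and congruence classes are
subuniverses. A relation is \emph{subdirect} in a product if it projects onto
each factor.

A chain of \emph{Hagemann--Mitschke terms} is a sequence of ternary terms
$p_0,\dots,p_n$ satisfying
\[
 p_0(x,y,z)=x,\qquad p_i(x,x,y)=p_{i+1}(x,y,y)\quad(0\le i<n),\qquad p_n(x,y,z)=z.
\]
Such chains characterize congruence $n$-permutable varieties~\cite{hm}. We
call a structure \emph{$n$-permutable} if its polymorphisms include such a chain.

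\subsection{Constraint Satisfaction Problem}
An instance $I$ of $\CSP(\A)$ has a finite set $V$ of variables and a set of
constraints $R(x_1,\dots,x_m)$, where $R$ is a relation of $\A$. A solution is
a map $V\to A$ that satisfies all constraints. For $Z\subseteq V$, the instance
$I|_Z$ has the variables $Z$ and those constraints that use only variables
from $Z$.

A \emph{$(j,k)$-path decomposition} of $I$ is a cover $Z_1,\dots,Z_\ell$ of $V$
such that each constraint lies within some $Z_i$, each variable occurs in
consecutive sets, $|Z_i|\le k$, and $|Z_i\cap Z_{i+1}|\le j$.

A walk in $I$ is a sequence of variables $x_0,\dots,x_m$ together with, for
each $t\in[m]$, a constraint containing $x_{t-1}$ and $x_t$. It
\emph{connects} $a$ to $b$ if $(a,b)$ lies in the composition of the
projections of these constraints to $(x_{t-1},x_t)$. An instance is
\emph{cycle-consistent} if there are nonempty sets $A_x$ such that all
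constraints are subdirect in products of these sets, and every closed walk at
$x$ connects each $a\in A_x$ to itself.

\subsection{Datalog}
The predicates that a Datalog program derives are its IDBs; one nullary IDB is
the goal. We allow rules with empty bodies. A program \emph{decides}
$\CSP(\A)$ if it derives the goal exactly on the unsatisfiable instances. It is
\emph{linear} if each rule body contains at most one IDB. A linear program is
\emph{symmetric} if it is closed under exchanging the head of a rule with the
IDB in its body. A program has \emph{width} $(j,k)$ if its IDBs are at most
$j$-ary and its rules have at most $k$ variables. We assume $1\le j\le k$.

We use the following known results.

\begin{prop}[Dalmau~\cite{dalmau}]\label{propDalmau}
If a linear program of width $(j,k)$ decides $\CSP(\A)$, then for every
unsatisfiable instance $I$ there is an unsatisfiable instance that has a
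$(j,k)$-path decomposition and maps homomorphically to $I$.
\end{prop}

\begin{prop}\label{propKnown}
Let $\A$ be an $n$-permutable core such that a Datalog program decides
$\CSP(\A)$, and let $\algA$ be its algebra of idempotent polymorphisms.
\begin{enumerate}
\item The congruences of every finite algebra in the variety generated by
$\algA$ satisfy the join semidistributive law: $\alpha\vee\beta=\alpha\vee\gamma$
implies $\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma)$.
\item Every cycle-consistent instance whose relations are subuniverses of
powers of $\algA$ has a solution.
\end{enumerate}
\end{prop}
Indeed, the variety omits the tame congruence types 1 and 2 by~\cite{lz} and
type 5 by~\cite[Theorem~9.14]{hmck}, so (1) follows
from~\cite[Theorem~9.11]{hmck}. Part (2) is due to M.~Kozik~\cite{kozik}; see
also~\cite[Section~5.4]{zhuk}.

Our results are the following two theorems.

\begin{thm}\label{thmMain}
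Let $\A$ be a structure with $|A|\ge2$ that is $n$-permutable for some $n$, and
let a linear program of width $(j,k)$ decide $\CSP(\A)$. Then $\CSP(\A)$ is
decided by a symmetric program with
$k+O(\min\{j^3|A|^4,\ j^2|A|^j\log|A|\})$ variables per rule.
\end{thm}

\begin{thm}\label{thmLower}
For every $d\ge1$ there is a 3-permutable structure $\A_d$ with $d+1$ elements
such that $\CSP(\A_d)$ is decided by a linear program of width $(1,2)$, but by
no symmetric program with at most $d$ variables per rule.
\end{thm}

\section{Symmetric Datalog as a game}\label{secGame}

A \emph{test} on an instance $I$ is a function $A^V\to\{0,1\}$. Two tests are
\emph{adjacent via} $Z\subseteq V$ if both depend only on the variables in $Z$
and they agree on all solutions of $I|_Z$. An \emph{$r$-refutation} is a chain
of tests from the constant $1$ to the constant $0$ in which consecutive tests
are adjacent via sets of size at most $r$. The next lemma restates the usual
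properties of canonical symmetric programs~\cite{dl,egri,kazda}.

\begin{lem}\label{lemRef}
$\CSP(\A)$ is decided by a symmetric program with at most $r$ variables per
rule if and only if every unsatisfiable instance admits a homomorphism from an
instance with an $r$-refutation. In that case every unsatisfiable instance has
an $r$-refutation itself.
\end{lem}
\begin{proof}
Take an IDB for each relation on $A$ of arity at most $r$, with the empty
nullary relation as the goal. Take all linear rules on $r$ fixed variables that
are valid in $\A$ and remain valid when the head is exchanged with the IDB in
the body, if there is one. This program is symmetric and derives the goal only
on unsatisfiable instances. Every $r$-refutation is a derivation of the goal,
and derivations are preserved by homomorphisms.

Conversely, let a symmetric program with $r$ variables per rule decide
$\CSP(\A)$. Run it on $\A$, viewed as an instance, and interpret each IDB by
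the relation on $A$ that is derived. The goal is then false and all rules are
valid in $\A$. Under this interpretation, a derivation of the goal on any
instance becomes an $r$-refutation.
\end{proof}

A \emph{path instance} over a finite algebra $\algB$ is a sequence
$R_1,\dots,R_\ell$ of subuniverses of $\algB^2$. It is \emph{unsatisfiable} if
$R_1\circ\dots\circ R_\ell=\emptyset$. The numbers $0,\dots,\ell$ are its
\emph{layers}, and $[i-1,i]$ is its $i$-th \emph{step}. Intervals of layers are
assumed to contain at least one step. When we cut an interval into pieces,
consecutive pieces share an end layer.

Let $I$ be unsatisfiable with a $(j,k)$-path decomposition $Z_1,\dots,Z_\ell$.
Passing to an unsatisfiable part of $I$, we may assume that the $Z_i$ are
nonempty and that consecutive ones intersect. For $0<i<\ell$, list
$Z_i\cap Z_{i+1}$ as a $j$-tuple $y_i$, with repetitions if necessary. Take any
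$y_0\in Z_1^j$ and $y_\ell\in Z_\ell^j$. The \emph{associated path instance}
over $\algA^j$ has the relations
\[
 R_i=\{(f(y_{i-1}),f(y_i)) : f\text{ is a solution of }I|_{Z_i}\}.
\]
It is unsatisfiable, since solutions of the $I|_{Z_i}$ that agree on the
overlaps would combine to a solution of $I$.

\begin{defi}
In the \emph{game} on a path instance, Adversary gradually assigns values
$a_i\in B$ to layers $i$. An assigned value never changes. Prover has two kinds
of moves.
\begin{enumerate}
\item A \emph{query} costs 1. Prover names a layer, and Adversary assigns it if
it is not yet assigned.
\item A \emph{sweep} costs 2. Prover names any sequence of layers
$i_0,\dots,i_m$ and sets $S_0,\dots,S_m\subseteq B$, where $i_0$ and $i_m$ are
assigned, $a_{i_0}\in S_0$ and $a_{i_m}\notin S_m$. Adversary picks $t\in[m]$
and extends the assignment to $i_{t-1}$ and $i_t$ so that exactly one of
$a_{i_{t-1}}\in S_{t-1}$ and $a_{i_t}\in S_t$ holds.
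\end{enumerate}
Prover wins when Adversary cannot reply, or when $(a_{i-1},a_i)\notin R_i$ for
two assigned layers $i-1$ and $i$.
\end{defi}

Queries are modeled on the Raz--McKenzie game, which characterizes reversible
pebbling~\cite{chan}. Sweeps play the role that undirected reachability has
in~\cite{kazda}. The next proof runs one symmetric derivation inside another,
an idea from~\cite{dl}.

\begin{lem}\label{lemGame}
If Prover can win on the path instance associated with $I$ at total cost at
most $c$, then $I$ has a $(k+jc)$-refutation.
\end{lem}
\begin{proof}
For a position $\alpha$, let $X_\alpha$ be the set of variables in the tuples
$y_i$ with $i$ assigned. Let $[\alpha]$ be the test ``$f(y_i)=a_i$ for all
assigned $i$''. We show by induction on $c$ that if Prover wins from $\alpha$
at cost $c$, then $[\alpha]$ is joined to $0$ by a chain whose sets $Z$ contain
$X_\alpha$ and have size at most $|X_\alpha|+jc+k$. The empty position then
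gives the lemma.

If $(a_{i-1},a_i)\notin R_i$, then $[\alpha]$ is adjacent to $0$ via
$X_\alpha\cup Z_i$. Otherwise consider Prover's move, and let $\beta$ be a
position that can result from it. If a test $\psi$ depends only on $X_\beta$,
then adding $\psi$ modulo 2 to all members of the chain for $\beta$ gives a
chain between $\psi+[\beta]$ and $\psi$. Its sets have the required size.

For a query, $[\alpha]=\sum_\beta[\beta]$, and we remove the summands one by
one. For a sweep, let $\psi_t$ be the conjunction of $[\alpha]$ with
``$f(y_{i_t})\in S_t$''. Then $\psi_0=[\alpha]$, $\psi_m=0$, and
$\psi_t=\psi_{t-1}+\sum_\beta[\beta]$, where $\beta$ ranges over the replies
that pick $t$. These replies all have the same set $X_\beta$, and $\psi_{t-1}$
depends only on this set. So we can pass from $\psi_{t-1}$ to $\psi_t$ one
summand at a time.
\end{proof}

\section{$n$-permutability on path instances}\label{secPerm}

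In this section and the next, $\algB$ is a $D$-element algebra with
Hagemann--Mitschke terms. We begin with a standard use of these terms.

\begin{obs}\label{obsHM}
If each of $m\ge D$ subuniverses of $\algB^2$ contains $(b,b)$, $(b,c)$ and
$(c,c)$, then their composition contains $(c,b)$.
\end{obs}
\begin{proof}
Each of them contains $E=\Sg\{(c,c),(b,c),(b,b)\}$, which is a reflexive
relation on $\Sg\{b,c\}$. Applying $p_i$ to the three generators gives
$(p_i(c,b,b),p_{i+1}(c,b,b))\in E$. So there is a directed $E$-path from $c$ to
$b$. A shortest one has length less than $D$, and we pad it with loops.
\end{proof}

The following lemma replaces the Ramsey argument of~\cite{kazda}, from where we
take the notion of a backward edge.

\begin{lem}\label{lemBack}
Let $B_0,\dots,B_m$ be subuniverses of $\algB$, and let $E_t$ be a subdirect
subuniverse of $B_{t-1}\times B_t$ for $t\in[m]$. Let $C_t\subseteq B_t$ be
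arbitrary subsets with $E_t(C_{t-1})\subseteq C_t$. Call $(b,c)\in E_t$ a
\emph{backward edge} if $b\notin C_{t-1}$ and $c\in C_t$. Then fewer than $3^D$
of the relations $E_t$ contain a backward edge.
\end{lem}
\begin{proof}
Otherwise there are $s<t$ with $(B_s,C_s)=(B_t,C_t)$ and with a backward edge
between $s$ and $t$. The relation $E=E_{s+1}\circ\dots\circ E_t$ is subdirect
in $B_s^2$ and satisfies $E(C_s)\subseteq C_s$. Extending the backward edge in
both directions gives an $E$-edge that enters $C_s$ from outside.

Walking backward from this edge we reach an $E$-cycle outside $C_s$, and
walking forward we reach one inside $C_s$. Let $q$ be a large common multiple
of their lengths. Then $E^q$ contains $(b,b)$, $(b,c)$ and $(c,c)$ for some
$b\notin C_s$ and $c\in C_s$. By Observation~\ref{obsHM}, a power of $E$
contains $(c,b)$. This contradicts $E(C_s)\subseteq C_s$.
\end{proof}

\section{Solving path instances by reducing rank}\label{secRank}

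\begin{thm}\label{thmRank}
Prover wins on every unsatisfiable path instance over $\algB$ at cost
$O(D\log 2D)$.
\end{thm}
\begin{proof}
The \emph{rank} of a binary relation is the least number of rectangles
$F\times G$ whose union it is. The rank of a composition is at most the rank of
each factor. By the rank of $[p,q]$ we mean that of
$R_{p+1}\circ\dots\circ R_q$. Call $[p,q]$ \emph{violated} if its ends are
assigned and $(a_p,a_q)$ is not in this relation. If a violated interval is cut
into $L$ parts, then binary search finds a violated part with
$\lceil\log L\rceil$ queries.

Let $\gamma(\mu)$ be the worst-case cost of winning once some violated interval
is a single step or has rank at least $\mu$. Then $\gamma(D+1)=0$, and the whole
game costs at most $2+\gamma(0)$. We show that
$\gamma(\mu)\le\gamma(\mu+1)+O(\log 2D)$.

Take a violated interval of rank $\mu$. Cut it from the left into shortest
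possible \emph{pieces} of rank $\mu$, leaving perhaps a remainder of larger
rank. After one query we may assume that there is no remainder. It suffices to
find a violated piece, because one more query, just before its last step, gives
a violated step or a violated interval of larger rank. If $\mu=0$, Prover
queries both ends of any piece. So let $\mu\ge1$.

Write the relations of the pieces as
$T_s=\bigcup_{\alpha\in[\mu]}F_s^\alpha\times G_s^\alpha$ for $s\in[m]$, and put
\[
 H_s=\{(\alpha,\beta)\in[\mu]^2 : G_s^\alpha\cap F_{s+1}^\beta\ne\emptyset\}
 \qquad(1\le s<m).
\]
Every composition of consecutive relations $H_s$ is a factor of
$T_1\circ\dots\circ T_m$, so it has rank $\mu$. By K\H onig's theorem each $H_s$
contains a perfect matching. After renumbering the rectangles, all $H_s$ are
reflexive. Choose $\sigma_s^\alpha\in G_s^\alpha\cap F_{s+1}^\alpha$.

\begin{claim}
Only $O(D^6)$ of the relations $H_s$ differ from the identity.
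\end{claim}
Otherwise the pigeonhole principle gives $\alpha\ne\beta$, elements $b,c$, and
indices $2\le s_0<\dots<s_{2D(D+1)}$, any two differing by at least 2, such that
for all $t$
\[
 (\alpha,\beta)\in H_{s_t},\qquad \sigma^\alpha_{s_t-1}=b,\qquad
 \sigma^\beta_{s_t-1}=c.
\]
Each relation $T_{s_t}\circ\dots\circ T_{s_{t+1}-1}$ contains $(b,b)$, $(b,c)$
and $(c,c)$. By Observation~\ref{obsHM}, the relation
$T_{s_t}\circ\dots\circ T_{s_{t+D}-1}$ contains $(c,b)$. Hence
$H_{s_t-1}\circ\dots\circ H_{s_{t+D}-1}$ contains $(\beta,\alpha)$, and by
reflexivity also $(\alpha,\beta)$. We get $2D$ disjoint ranges of indices with
this property.

Let $X_u=H_u\circ\dots\circ H_{m-1}$. The rows $X_u(\{\alpha\})$ and
$X_u(\{\beta\})$ can only grow as $u$ decreases, and they grow fewer than $2D$
times in total. So for one of our ranges $[u,u'-1]$, both rows are the same in
$X_u$ as in $X_{u'}$. Then
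$X_u(\{\alpha\})\supseteq X_{u'}(\{\beta\})=X_u(\{\beta\})$, and symmetrically.
Thus $X_u$ has two equal rows and its rank is less than $\mu$. This
contradiction proves the claim.

By the claim, $O(\log 2D)$ queries find a violated run of pieces within which
every $H_s$ is the identity. Prover sweeps over the ends of these pieces, using
the sets of values reachable from the value at the left end of the run.
Adversary replies with values $b,b'$ at the ends of some piece $s$. Suppose
that this piece is not violated. Then $b'$ is reachable and $b$ is not, so the
piece is neither first nor last in the run. Prover queries the other ends of
pieces $s-1$ and $s+1$.

Suppose that these two pieces are not violated either. Since $H_{s-1}$ and
$H_s$ are identities, there is a single $\alpha$ with $b\in G_{s-1}^\alpha$ and
$b'\in F_{s+1}^\alpha$. For the same reason, a path that reaches $b'$ must use
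rectangle $\alpha$ in piece $s$, and then also in piece $s-1$. So all of
$G_{s-1}^\alpha$ is reachable, including $b$. This contradiction shows that
Prover has found a violated piece.
\end{proof}

\section{Binary consistency on path instances}\label{secBoxes}

For this section and the next, fix $\algA$ as in Proposition~\ref{propKnown}
and an unsatisfiable path instance over $\algA^j$. Put $D=|A|^2$. We will apply
Lemma~\ref{lemBack} to $\algB=\algA^2$.

A \emph{node} in layer $i$ is a triple $x=(i,s,t)$ with $s,t\in[j]$. A tuple
$a\in A^j$ in layer $i$ has the \emph{value} $(a(s),a(t))$ at $x$. A \emph{box}
$P$ on an interval $J$ gives a subuniverse $P_x$ of $\algA^2$ for each node $x$
of $J$. A tuple \emph{lies in} $P$ if all its values do. Inclusions and
intersections of boxes are taken node by node.

Let $R_e[P]$ be the set of pairs in $R_e$ whose two tuples lie in $P$. To
\emph{revise} step $e$ means to replace $P_x$, for each node $x$ of that step,
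by the set of values that $R_e[P]$ takes at $x$. A box is \emph{consistent} if
no revision changes it. Repeated revisions turn $P$ into its \emph{closure}
$\cl_J(P)$, which is the largest consistent box on $J$ contained in $P$.

Consistent boxes on $[p,i]$ and $[i,q]$ that agree on layer $i$ can be glued to
a consistent box on $[p,q]$. This gives the following.

\begin{obs}\label{obsGlue}
Let $M=\cl_J(P)$ and $W\subseteq J$. Any box on $W$ that lies between $M$ and
$P$, and equals $M$ on the ends of $W$, has closure $M$ on $W$.
\end{obs}

The next lemma uses a familiar property of path consistency on chordal
graphs~\cite{bsh}.

\begin{lem}\label{lemEmpty}
The full box on $[0,\ell]$ has empty closure.
\end{lem}
\begin{proof}
Suppose that $K$ is a nonempty consistent box on $[0,\ell]$. View each $R_i[K]$
as a $2j$-ary constraint on the variables $(i-1,s)$ and $(i,s)$, $s\in[j]$.
Consecutive constraints have the same projection to any two of their common
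variables.

We claim that if both ends of a walk $x_0,\dots,x_m$ occur in one constraint,
and $r$ is a tuple of this constraint, then the walk connects $r(x_0)$ to
$r(x_m)$. This is clear for $m\le1$. For $m\ge2$, some constraint contains
$x_0$, $x_m$ and an $x_t$ with $0<t<m$. Indeed, if the ends lie in one layer we
take the first constraint of the walk, and otherwise the given constraint works.
Choose a tuple of it that agrees with $r$ on $x_0$ and $x_m$, split the walk at
$x_t$, and use induction.

So this instance is cycle-consistent. By Proposition~\ref{propKnown}(2) it has
a solution, although our path instance is unsatisfiable.
\end{proof}

Let $K$ be a consistent box on $J$. An \emph{exit walk} of $J$ is a sequence of
nodes $x_0,\dots,x_m$ together with steps $e_1,\dots,e_m$ of $J$, such that
$e_t$ contains $x_{t-1}$ and $x_t$, and $x_m$ is the first of these nodes to
lie in an end layer of $J$. We allow $m=0$. Let $E_t$ be the projection of
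$R_{e_t}[K]$ to $(x_{t-1},x_t)$; it is subdirect in $K_{x_{t-1}}\times K_{x_t}$.
We say that $u$ \emph{reaches} $v$ along the walk if
$(u,v)\in E_1\circ\dots\circ E_m$.

Two elements of $K_x$ \emph{merge in $J$} if along every exit walk from $x$
they reach a common value. Merging is a reflexive subuniverse of $K_x^2$.
Elements that merge in a subinterval of $J$ also merge in $J$, because every
exit walk of $J$ from $x$ begins with an exit walk of the subinterval.

The following lemma is the algebraic core of the paper. It says that if the
ends of every interval force its interior into a smaller box $M$, then single
walks already detect a difference between $M$ and $K$.

\begin{lem}\label{lemMerge}
Let $M\subseteq K$ be consistent boxes on $J$ that differ on every layer.
Assume that for each $W\subseteq J$, the box on $W$ equal to $M$ on the ends
and to $K$ elsewhere has closure $M$. Then $J$ can be cut into at most
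$4\cdot3^D+1$ pieces with the following property. If $W$ is a subinterval of a
piece, then every layer of $W$ has a node $x$ and a value $u\in K_x$ that
merges in $W$ with no element of $M_x$.
\end{lem}
\begin{proof}
Call $W$ \emph{bad} if some layer of $W$ has no such $x$ and $u$. This
\emph{witnessing} layer must be interior, and it remains witnessing when $W$ is
enlarged. Starting at the left end $z_0$ of $J$, choose shortest bad intervals
$[z_0,z_1],\dots,[z_{\nu-1},z_\nu]$ for as long as possible. Cutting at $z_s-1$
and $z_s$ for all $s\in[\nu]$ leaves at most $2\nu+1$ pieces, none of them bad.
So it suffices to prove $\nu\le2\cdot3^D$. Let $i_1<\dots<i_\nu$ be witnessing
layers of the chosen intervals.

For a node $x$ and $u\in K_x\setminus M_x$, put
\[
 B(x,u)=\Sg(M_x\cup\{u\}),\qquad
 C(x,u)=\{z\in B(x,u) : \Sg(M_x\cup\{z\})\ne B(x,u)\}.
\]

\begin{claim}
Let $1<s<\nu$, let $x$ be a node in layer $i_s$, and let
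$u\in K_x\setminus M_x$. Then there are a node $y$ in layer $i_{s-1}$ or
$i_{s+1}$, a value $v\in K_y\setminus M_y$, and a subdirect subuniverse $E$ of
$B(y,v)\times B(x,u)$ such that $E(C(y,v))\subseteq C(x,u)$ and $E$ has a
backward edge.
\end{claim}
If $\nu>2\cdot3^D$, we can apply the claim $3^D$ times in succession, starting
from $s=3^D+1$. The resulting relations, read in reverse order, contradict
Lemma~\ref{lemBack}. It remains to prove the claim.

\emph{Unfolding.} Let $W=[i_{s-1},i_{s+1}]$. It contains $[z_{s-1},z_s]$, so
$u$ merges in $W$ with some $u_0\in M_x$. We build a tree-shaped instance whose
root is a copy of $x$ and in which copies of a node $x'$ range over $K_{x'}$.
To each copy of an interior node at depth less than $T$, attach the constraint
$R_e[K]$ for both steps $e$ containing that node, with fresh copies of the
other nodes of $e$ as children. Copies of nodes in the end layers of $W$ are
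not expanded; list these nodes, with repetitions, as $y_1,\dots,y_m$. Let
\[
 R\subseteq K_x\times K_{y_1}\times\dots\times K_{y_m}
\]
be the corresponding projection of the set of solutions. For large $T$ we have:
\begin{enumerate}
\item[(a)] the projection of $R$ to the root and any one $y_t$ is the relation
of reaching along an exit walk of $W$;
\item[(b)] $R_M=R\cap(M_x\times\prod_tM_{y_t})$ is subdirect in
$M_x\times\prod_tM_{y_t}$;
\item[(c)] if $(z,\bar b)\in R$ and $b_t\in M_{y_t}$ for all $t$, then
$z\in M_x$.
\end{enumerate}
Here (a) and (b) hold because the instance is a tree and $K$ and $M$ are
consistent. For (c), build such trees from all interior nodes and restrict the
copies of end nodes to $M$. The sets of possible root values contain $M$ and
decrease with $T$. Once they stabilize, they form a consistent box together
with $M$ on the ends of $W$. By assumption this box is $M$.

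\emph{Semidistributivity.} Write $B=B(x,u)$ and $C=C(x,u)$. Consider the
algebra of those tuples of $R$ whose root value lies in $\Sg\{u_0,u\}$. Let
$\eta_0,\dots,\eta_m$ be the kernels of its projections, with $\eta_0$
belonging to the root. For $t\in[m]$, the congruence $\eta_0\vee\eta_t$ induces
a congruence of $\Sg\{u_0,u\}$, which identifies $u_0$ with $u$ by (a). By
idempotence it is the full congruence. Proposition~\ref{propKnown}(1) now shows
that $\eta_0\vee(\eta_1\wedge\dots\wedge\eta_m)$ is full as well. Since
$u_0\in C$ and $u\notin C$, there are tuples
\begin{equation}\label{eqFork}
 (z,\bar b),\ (z',\bar b)\in R\qquad\text{with } z\in C,\ z'\in B\setminus C.
\end{equation}

\emph{Reduction to one coordinate.} Choose the tuples in \eqref{eqFork} so that
$\sum_t|\Sg(M_{y_t}\cup\{b_t\})|$ is minimal. By (c), $b_r\notin M_{y_r}$ for
some $r$; put $y=y_r$ and $v=b_r$. Let
\[
 R'=\Sg\bigl(R_M\cup\{(z,\bar b),(z',\bar b)\}\bigr),\qquad
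 E=\{(c_r,w) : (w,\bar c)\in R'\}.
\]
By (b), $E$ is subdirect in $B(y,v)\times B$. It has the backward edge $(v,z)$.

Now let $(w,\bar c)\in R'$ with $w\notin C$. Express this tuple as a term in
the generators, and substitute $(z,\bar b)$ for $(z',\bar b)$. We obtain a tuple
$(w_0,\bar c)\in R$ with $w_0\in\Sg(M_x\cup\{z\})\subseteq C$. So $(w_0,\bar c)$
and $(w,\bar c)$ also satisfy \eqref{eqFork}. Moreover
$c_t\in\Sg(M_{y_t}\cup\{b_t\})$ for all $t$. Minimality gives
$\Sg(M_y\cup\{c_r\})=B(y,v)$, that is, $c_r\notin C(y,v)$. Hence
$E(C(y,v))\subseteq C$, as claimed.
\end{proof}

\section{Solving path instances at polynomial cost}\label{secPoly}

We first describe two subroutines for Prover. Let $K$ be a consistent box on an
interval $J$ whose ends are assigned tuples lying in $K$. Define the box $Q(J)$
by
\[
 Q(J)_x=\{u\in K_x : \text{along every exit walk from $x$, $u$ reaches the
 assigned value}\}.
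\]
Suppose that the ends of $W\subseteq J$ are assigned tuples lying in $Q(J)$.
Splitting each exit walk of $J$ at its first visit to an end of $W$ shows that
\begin{equation}\label{eqLocal}
 Q(W)\subseteq Q(J)\quad\text{on }W.
\end{equation}

\begin{lem}\label{lemWalk}
If some assigned tuple in $J$ lies outside $Q(J)$, then by moves within $J$ of
total cost $O(D)$ Prover wins or obtains a tuple in $J$ that lies outside $K$.
\end{lem}
\begin{proof}
We may assume that an assigned value $u\in K_{x_0}$ fails to reach the assigned
value along an exit walk $x_0,\dots,x_m$. Put $C_0=\{u\}$ and
$C_t=E_t(C_{t-1})$. Call $t$ \emph{good} if the value assigned at $x_t$ lies in
$C_t$. Thus $0$ is good and $m$ is not.

Cut $[0,m]$ at $t-1$ and $t$ whenever $E_t$ has a backward edge. By
Lemma~\ref{lemBack} there are fewer than $2\cdot3^D$ parts. With $O(D)$ queries,
binary search finds a part whose left end is good and whose right end is not.
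If this part is longer than 1, it has no backward edge, and Prover sweeps over
it using the conditions ``the value at $x_t$ lies in $C_t$''. In either case she
obtains $t$ such that the values at $x_{t-1}$ and $x_t$ are not related by
$E_t$. She then queries both layers of $e_t$, and their tuples do not form a
pair in $R_{e_t}[K]$.
\end{proof}

\begin{defi}
A \emph{task} $(J,P)$ consists of an interval $J$ and a box $P$ on it such that
the ends of $J$ are assigned tuples lying in $P$, and some assigned tuple in
$J$ lies outside $\cl_J(P)$. The task is \emph{complete} when Prover has won or
some assigned tuple in $J$ lies outside $P$.

For boxes $M\subseteq P$, let $|P-M|_i$ be the sum of $|P_x\setminus M_x|$ over
the nodes of layer $i$. The \emph{gap} of the task is the function
$g(i)=|P-\cl_J(P)|_i$.
\end{defi}

If $J$ is a single step, then Prover has already won. Otherwise the two end
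tuples would form a consistent box of singletons inside $P$.

\begin{lem}\label{lemSearch}
Let $([p,q],P)$ be a task, with $[p,q]$ cut into $L$ pieces. With at most
$\lceil\log L\rceil$ queries in $[p,q]$, Prover completes it or obtains a task
$([p',q'],P')$ such that
\begin{enumerate}
\item $[p',q']$ lies within one piece and has no assigned interior layer;
\item $\cl_{[p,q]}(P)\subseteq P'\subseteq P$ on $[p',q']$, and $P'=P$ on its
interior layers;
\item if a consistent box $N\subseteq P$ on $[p',q]$ is contained in $P'$ on
layer $p'$, then it is contained in $P'$ on layer $q'$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a sequence of revisions $P=P^0\supseteq P^1\supseteq\cdots$ that ends in
the closure. At any moment, let $t$ be least such that some assigned tuple in
$[p,q]$ lies outside $P^t$. If $t=0$, the task is complete. Otherwise let $e$
be the step revised to obtain $P^t$, and let $[p',q']$ be the interval between
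consecutive assigned layers that contains $e$.

While $[p',q']$ has cut points in its interior, Prover queries the median one.
Either $t$ and $e$ stay the same, or the new $e$ contains the queried layer. In
both cases the new interval is one of the two parts of the old one. So the
search ends within $\lceil\log L\rceil$ queries.

Let $P'$ equal $P^{t-1}$ on layers $p'$ and $q'$, and $P$ between them. Then (1)
and (2) hold. Revisions of steps outside $[p',q']$ affect only its end layers,
so induction on $s$ gives $\cl_{[p',q']}(P')\subseteq P^s$ for all $s\le t$. The
tuple outside $P^t$ belongs to a layer of $e$, so we do have a task. The same
induction on $[p',q]$ gives $N\subseteq P^s$ for $s\le t-1$, which proves (3).
\end{proof}

The recursion below splits the gap of a task into three parts, and the split
varies from layer to layer. We therefore need a cost bound that is local. Put
$h(0)=1$ and $h(g)=6g-2$ for $g\ge1$. Considering how many of the $g_s$ are
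zero, one checks that
\begin{equation}\label{eqH}
 1+h(g_1)+h(g_2)+h(g_3)\le h(g)\quad\text{if }g_1+g_2+g_3\le g
 \text{ and }0\le g_1,g_2,g_3<g.
\end{equation}

\begin{prop}\label{propTask}
There is $\kappa=O(D)$ such that Prover can complete every task $(J,P)$ in the
following manner. Before each move she names a \emph{window}: a subinterval of
$J$ with assigned ends that is contained in the previous window and contains
all layers named in the move. For every layer $i$ of the window, the total cost
up to and including this move is at most $\kappa h(g(i))$, where $g$ is the gap
of the task.
\end{prop}
\begin{proof}
We use induction on the maximum of $g$. If it is 0, the task is complete.

Some of the strategies given by induction will be interrupted. Let $G$ be a box
that contains the end tuples of a task and, on interior layers, is contained in
the box of that task. To run the task \emph{with guard $G$} means to stop as
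soon as the current window contains an assigned tuple outside $G$. We check
this at the start, with the whole interval as the window, and after each move.
Unless Prover wins, such a run stops with a window whose end tuples lie in $G$
and which contains a tuple outside $G$.

Throughout the following description we assume that $(J,P)$ has not yet been
completed. In Steps 1--3 the window is $J$.

\emph{Step 1: two consistent boxes.} Apply Lemma~\ref{lemSearch} with $L=1$.
This costs nothing, it does not increase the gap, and completing the new task
completes the old one. So we may assume that the tuple outside the closure is
at an end of $J$, by symmetry at the right end $q$. Take the largest $p$ such
that $a_q$ lies outside $M=\cl_{[p,q]}(P)$, and query $p$ and $p+1$. If
$p+1=q$, Prover has won. Otherwise let $K=\cl_{[p+1,q]}(P)$.

The box $K$ contains $a_q$, and $M\subseteq K$ on $[p+1,q]$. These two boxes
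differ on every layer $i$ of $[p+1,q]$. Otherwise we could glue $M$ on $[p,i]$
to $K$ on $[i,q]$ and conclude that $a_q$ lies in $M$. Hence
\begin{equation}\label{eqK}
 |P-K|_i<|P-M|_i\le g(i)\qquad\text{for } i\in[p+1,q].
\end{equation}

\emph{Step 2: passing to a piece.} By Observation~\ref{obsGlue},
Lemma~\ref{lemMerge} applies to $M$ and $K$ on $[p+1,q]$. Cut $[p,q]$ into
$[p,p+1]$ and the pieces from that lemma. Extend $K$ to a box $K^+$ on $[p,q]$
by using $P$ on layer $p$. The closure of $K^+$ is $M$.

Suppose that now, or later in this step, an assigned tuple in $[p+1,q]$ lies
outside $K$. Then Prover completes the task $([p+1,q],P)$, which has smaller
gap by \eqref{eqK}, and she is done.

Otherwise she applies Lemma~\ref{lemSearch} to $([p,q],K^+)$, at cost $O(D)$,
and obtains a task $(J',K')$ with $J'=[p',q']$. Unless she has won, $J'$ is not
a single step, so it lies in a piece from Lemma~\ref{lemMerge}. Let $Q=Q(J')$,
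formed with respect to $K$.

\emph{Step 3: splitting the gap.} On the ends of $J'$, the box $Q$ consists of
the assigned values only. So $\cl_{J'}(K')$ is disjoint from $Q$ at some node.
Take the least $r>p'$ such that $M^*=\cl_{[p',r]}(K')$ is disjoint from $Q$ at
some node $x^*$ of $[p',r]$. Prover queries $r-1$, $r$ and the layer of $x^*$.
If an assigned tuple in $J'$ lies outside $Q$, she goes directly to Step 6 with
$W=J'$.

Otherwise the tuple in the layer of $x^*$ lies outside $M^*$, so $([p',r],K')$
is a task. We may therefore assume $r>p'+1$. On $J''=[p',r-1]$ define
\[
 N=\cl_{J''}(K'),\qquad P^*_x=\Sg(N_x\cup Q_x).
\]
On $J''$ we have
$M\subseteq M^*\subseteq N\subseteq P^*\subseteq K\subseteq P$. By the choice
of $r$, the box $N$ meets $Q$ at every node. We claim that on each layer $i$ of
$J''$,
\begin{equation}\label{eqStrict}
 N\ne K,\qquad\text{and}\qquad N\ne M\ \text{ or }\ P^*\ne K.
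\end{equation}

Suppose first that $N=K$ on layer $i$. Glue $N$ on $[p',i]$ to $K$ on $[i,q]$.
By Lemma~\ref{lemSearch}(3), the resulting consistent box is contained in $K'$
on $J'$, and therefore in $M^*$ on $[p',r]$. It contains $N$ on $J''$ and it
contains $a_r$, so it meets $Q$ at every node of $[p',r]$. This contradicts the
choice of $x^*$.

Suppose next that $N=M$ on layer $i$. For each node $x$ of this layer, $Q_x$
contains an element of $M_x$, and any two elements of $Q_x$ merge in $J'$. The
elements of $K_x$ that merge in $J'$ with an element of $M_x$ form a
subuniverse. It contains $M_x\cup Q_x$, and hence $P^*_x$. By
Lemma~\ref{lemMerge} it differs from $K_x$ for some $x$. This proves
\eqref{eqStrict}.

By \eqref{eqK} and \eqref{eqStrict}, for every $i\in J''$ the numbers
\[
 g_1(i)=|N-M|_i,\qquad g_2(i)=|P^*-N|_i,\qquad g_3(i)=|P-K|_i
\]
are each smaller than $g(i)$, and their sum is at most $g(i)$.

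\emph{Step 4: forcing a tuple out of $N\cap Q$.} If an assigned tuple in $J''$
already lies outside $N$, put $W=J''$ and skip this step. Otherwise extend $N$
to $[p',r]$ by using $K'$ on layer $r$. This gives a task with closure $M^*$.
Apply Lemma~\ref{lemSearch} to it with $L=1$. Since $r-1$ is assigned, either
Prover has won or the new task lies within $J''$. Its gap is at most $g_1$.
Prover runs it with guard $N\cap Q$. Let $W$ be the last window.

\emph{Step 5: forcing a tuple out of $Q$.} The end tuples of $W$ lie in $Q$.
Skip this step if $W$ contains a tuple outside $Q$. Otherwise $W$ contains a
tuple outside $N$. If Step 4 was skipped, take the box $P^*\cap K'$ on $W=J''$.
If not, take $P^*$ on $W$ with its end layers replaced by those of $N$. In both
cases the box contains the end tuples and has closure $N$; in the second case
we use Observation~\ref{obsGlue}. So we have a task with gap at most $g_2$.
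Prover runs it with guard $Q$, and we replace $W$ by the last window.

\emph{Step 6: forcing a tuple out of $P$.} Now the end tuples of $W$ lie in
$Q$, and $W$ contains a tuple outside $Q$. By \eqref{eqLocal} and
Lemma~\ref{lemWalk}, at cost $O(D)$ and with window $W$, Prover obtains a tuple
in $W$ outside $K$. Take $P$ on $W$ with its end layers replaced by those of
$K$. By Observation~\ref{obsGlue} this box has closure $K$, so it gives a task
with gap at most $|P-K|_i$ on layer $i$. Prover completes this task, and with
it the task $(J,P)$.

\emph{Cost.} The moves made outside the recursive calls cost $O(D)$ in total;
let $\kappa$ be this bound. Before the first recursive call the required
estimate holds because $h\ge1$. Afterwards, let $i$ be a layer of the current
window. The windows are nested, so $i$ lies in the last window of each call
made so far. By induction and \eqref{eqH}, the total cost is at most
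\[
 \kappa\bigl(1+h(g_1(i))+h(g_2(i))+h(g_3(i))\bigr)\le\kappa h(g(i)).
\]
If Prover took the shortcut in Step 2 or Step 3, there is only one recursive
call, and the cost is at most $\kappa(1+h(|P-K|_i))\le\kappa h(g(i))$ by
\eqref{eqK}.
\end{proof}

\begin{thm}\label{thmPoly}
Let $\algA$ be as in Proposition~\ref{propKnown}. Prover wins on every
unsatisfiable path instance over $\algA^j$ at cost $O(j^2|A|^4)$.
\end{thm}
\begin{proof}
She queries $0$ and $\ell$. By Lemma~\ref{lemEmpty}, the full box on $[0,\ell]$
then gives a task with gap $j^2D$. No tuple lies outside the full box, so
completing this task means winning. By Proposition~\ref{propTask} the cost is
$O(j^2D^2)$.
\end{proof}

\section{From linear to symmetric Datalog}\label{secFinale}

\begin{thm*}[Theorem~\ref{thmMain} restated]
Let $\A$ be a structure with $|A|\ge2$ that is $n$-permutable for some $n$, and
let a linear program of width $(j,k)$ decide $\CSP(\A)$. Then $\CSP(\A)$ is
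decided by a symmetric program with
$k+O(\min\{j^3|A|^4,\ j^2|A|^j\log|A|\})$ variables per rule.
\end{thm*}
\begin{proof}
The core of $\A$ has the same satisfiable instances as $\A$. It is also
$n$-permutable, since we can compose the Hagemann--Mitschke polymorphisms with
a retraction. So we may work with the core and its algebra of idempotent
polymorphisms.

By Proposition~\ref{propDalmau} and Lemma~\ref{lemRef}, it suffices to refute
unsatisfiable instances that have a $(j,k)$-path decomposition. On the
associated path instance Prover wins at cost $O(j^2|A|^4)$ by
Theorem~\ref{thmPoly}. She also wins at cost $O(j|A|^j\log|A|)$ by
Theorem~\ref{thmRank}. Lemma~\ref{lemGame} turns a win at cost $c$ into a
$(k+jc)$-refutation.
\end{proof}

\section{The size of the domain matters}\label{secLower}

Let $\A_d$ have the universe $[0,d]$, the unary relation $U=[0,d-1]$, and for
$0\le e<d$ the symmetric relation
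\[
 R_e=\{(x,x) : x<e\}\cup\{(x,y) : \min(x,y)\ge e,\ \max(x,y)>e\}.
\]
Theorem~\ref{thmLower} follows from the next three lemmas.

\begin{lem}
The structure $\A_d$ is 3-permutable.
\end{lem}
\begin{proof}
Let $p_1(x,y,z)$ be $\max(x,z)$ if $x=y$, and $x$ otherwise. Let
$p_2(x,y,z)=p_1(z,y,x)$. Then $p_1(x,y,y)=x$,
$p_1(x,x,y)=\max(x,y)=p_2(x,y,y)$ and $p_2(x,x,y)=y$.

Clearly $p_1$ preserves $U$. Apply it to $(x,x'),(y,y'),(z,z')\in R_e$. If
$x\ge e$, the result is at least $(x,x')$ in both coordinates, so it lies in
$R_e$. If $x=x'<e$, then $y=x$ if and only if $y'=x$, and $z>x$ if and only if
$z'>x$. So the result is $(x,x')$ or $(z,z')$.
\end{proof}

\begin{lem}
A linear program of width $(1,2)$ decides $\CSP(\A_d)$.
\end{lem}
\begin{proof}
Take a unary IDB for each $S\subseteq[0,d]$. The full set is derived for every
variable. From $S(x)$ and $U(x)$ derive $(S\cap U)(x)$. From $S(x)$ and an
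$R_e$-constraint between $x$ and $y$, derive $(R_e(S))(y)$. From $\emptyset(x)$
derive the goal. All these rules are valid in $\A_d$.

Given an instance, let $V_0\subseteq\dots\subseteq V_d\subseteq V_{d+1}=V$ be
the smallest sets such that:
\begin{enumerate}
\item the variables constrained by $U$ lie in $V_d$;
\item if $x\in V_e$ is joined to $y$ by $R_{e'}$ with $e'\ge e$, then
$y\in V_e$;
\item if $x,y\in V_{e+1}$ are joined by $R_e$, then $x,y\in V_e$.
\end{enumerate}
We claim that for $x\in V_e$ and any $S$, the program can get from $S(x)$ to
$S'(x)$ for some $S'\subseteq S\cap[0,e-1]$. Call this \emph{filtering} at $x$.
We use induction on the generation of the sets $V_e$; case (1) is immediate. In
case (2), go from $y$ to $x$, filter there, and return. In case (3), filter at
$x$, go to $y$, filter there, and return. This works because $R_e\cap[0,e]^2$
is the identity on $[0,e-1]$.

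So if $V_0\ne\emptyset$, the goal is derived. If $V_0=\emptyset$, put
$f(x)=\min\{e\ge0 : x\in V_{e+1}\}$. By (1), $f$ satisfies the unary
constraints. Consider a constraint $R_e(x,y)$. If $f(x)$ or $f(y)$ is less than
$e$, then they are equal by (2). Otherwise they are not both equal to $e$, by
(3). Thus $f$ is a solution.
\end{proof}

For the lower bound we use signed measures that look locally like distributions
on solutions. These are the designs used for Nullstellensatz lower bounds, for
instance by S.~Buss and T.~Pitassi~\cite{bp}.

\begin{lem}
No symmetric program with at most $d$ variables per rule decides $\CSP(\A_d)$.
\end{lem}
\begin{proof}
Let $I_d$ be a single variable constrained by $U$. For $e<d$, let $I_e$ consist
of two disjoint copies of $I_{e+1}$ and one $R_e$-constraint, which joins the
last variable of the first copy to the first variable of the second. By
downward induction, the solutions of $I_e$ are exactly the constant maps with
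value less than $e$. So $I_0$ is unsatisfiable.

We define signed measures $\mu_e$ on the assignments of $I_e$. Let $\mu_d$ be
the unit mass at the value $d$. For $e<d$, let $\delta_e$ be the unit mass at
the constant assignment $e$ of $I_{e+1}$, and put
\[
 \mu_e=\mu_{e+1}\otimes\delta_e+\delta_e\otimes\mu_{e+1}
 -\mu_{e+1}\otimes\mu_{e+1}.
\]
By induction, $\mu_e$ has total mass 1, and the assignments in its support have
all values at least $e$ and satisfy all binary constraints.

We claim that if $|Z|\le d-e$, then the marginal of $\mu_e$ on $Z$ vanishes on
every assignment that uses the value $d$. For $e=d$ the set $Z$ is empty. Let
$e<d$. If $Z$ lies in one copy of $I_{e+1}$, the marginal is that of
$\mu_{e+1}+\delta_e-\mu_{e+1}=\delta_e$. Otherwise $Z$ has at most $d-e-1$
variables in each copy, and induction applies to both factors of each of the
three terms.

Hence for $|Z|\le d$ the marginal of $\mu_0$ on $Z$ is supported on solutions
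of $I_0|_Z$. Tests that are adjacent via $Z$ therefore have the same integral
with respect to $\mu_0$. The constants $1$ and $0$ have different integrals, so
$I_0$ has no $d$-refutation. Lemma~\ref{lemRef} finishes the proof.
\end{proof}

\section{Conclusions}

For $n$-permutable structures, the number of variables needed to make a linear
program symmetric is bounded by a polynomial in $k$ and $|A|$. It is not
bounded by any function of $k$ and $n$. For monadic programs with fixed
$k\ge2$ and any $n\ge3$, the worst case lies between $|A|$ and
$O(|A|\log|A|)$.

Linearity was used only to obtain path decompositions. So our bound also holds
instance by instance: if $\A$ is $n$-permutable and Datalog decides $\CSP(\A)$,
then every unsatisfiable instance with a $(j,k)$-path decomposition is refuted
by a sound symmetric program with $k+O(j^3|A|^4)$ variables per rule. The
conjecture of Larose and Tesson~\cite{lt}, that Datalog and $n$-permutability
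already imply symmetric Datalog, is a separate question that we have not
addressed.

We have not determined the optimal exponent. For fixed $j\ge4$ our bounds leave
the range between $|A|$ and $|A|^4$. One factor $|A|^2$ comes from the number
of values at a node, and the other from Lemma~\ref{lemBack}. We do not know
whether $k^{O(1)}|A|$ variables always suffice.

\end{document}
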